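\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{result}{Result}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title{An area law for Markov blankets \\ A comment on ``Sparse coupling and Markov blankets'' by Heins and Da Costa}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heins and Da Costa gave conditions under which sparse coupling in a stochastic differential equation produces a Markov blanket in a Gaussian steady state. Later work showed that sparsity alone does not give exact blankets. Here we treat nonlinear flows with non-Gaussian steady states, arbitrarily far from equilibrium. We first extend the exact criterion, and prove the sparse coupling conjecture for the normal form without a locality constraint on the solenoidal flow. We then drop all structural assumptions on that flow and prove an area law: the total violation of conditional independence inside a region, measured by Fisher information, is at most the transfer entropy rate across its boundary. It follows that in lattice systems whose flows have bounded variance relative to the noise, shells of thickness $r$ are Markov blankets up to an average error $O(1/r)$, uniformly in system size. Neither weak coupling nor fast mixing is needed. For networks with bounded interactions, the average conditional mutual information is $O(r^{-\theta})$ for every $\theta<1$. Examples show that the area law is attained, and that our general lattice bound is optimal up to a factor $\log r$.
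\end{abstract}

\section{Overview}

The commentary \cite{HD} asks when absent causal couplings in a Langevin equation lead to conditional independence, that is, to a Markov blanket, at steady state. This question is central to the Free Energy Principle \cite{Aguilera,Biehl}. The answer in \cite{HD} concerns Gaussian steady states. For linear flows it is an algebraic criterion. For nonlinear flows in `normal form', the sparse coupling conjecture of \cite{Friston} is verified under two further assumptions: the solenoidal coupling depends locally on the states, and internal and external states already have a blanket between them. The authors also suggest that large systems with short-range interactions should tend to have blankets.

Subsequent work has limited what can be true. Boege et al.\ \cite{Boege} proved that a sparsity pattern forces only those conditional independences that stem from a lack of common ancestors. A strongly connected coupling graph therefore forces no exact blanket of any thickness; see \cite{Knit} for numerical examples. The positive results we know of either change the question or restrict the dynamics. The weak blankets of \cite{Weak} are obtained by treating the solenoidal operator and the Hessian as random. The blankets of \cite{LRW,Paths} separate entire paths. Spatial decay estimates at a single time are available for well-conditioned banded linear problems \cite{DMS,HV}, for cellular automata at high noise \cite{LMS}, and for rapidly mixing, frustration-free Lindbladians \cite{Rosa}. See also \cite{Gopal} on the thermodynamic cost of maintaining a steady state locally.

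In this commentary we prove a form of the sparse coupling conjecture that needs none of these restrictions. Result 1 extends the exact statements of \cite{HD} to non-Gaussian densities and removes both further assumptions. Result 2 is the area law. Our main conclusions are Results 3 and 4: on a lattice, thick shells are on average approximate blankets, with an error that does not grow with the number of states. We finish with two examples that mark the limits of the lattice bound.

Several ingredients are known. The steady-state balance of information flows, and the bound of an information flow by a transfer entropy, come from stochastic thermodynamics \cite{AJM,HE,Horowitz,HBS}. So does the link between information flow and conditional Fisher information (see, e.g., \cite{Geom}). A closely related computation compares the steady states of two different flows \cite{BKS}. Playing bulk dissipation against boundary terms goes back to Holley \cite{Holley}. Our contribution is to identify the information flow of an interior state with its blanket violation, and to derive from this size-independent blanket theorems and a nearly matching lower bound.

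\section{Sparse coupling in nonlinear stochastic systems}

Consider states $x=(x_1,\dots,x_n)$ obeying the It\^o equation
\begin{equation}
dx=f(x)\,dt+\sqrt{2\Gamma}\,dW,
\end{equation}
where, as in \cite{HD}, $\Gamma$ is constant and diagonal with entries $\Gamma_i>0$. We assume that $f$ is Borel and locally bounded, and that a probability density $p$ satisfies
\begin{equation}\label{eq:FP}
\nabla\cdot(\Gamma\nabla p-fp)=0 \ \text{ weakly},\qquad \E|f|^2<\infty .
\end{equation}
Expectations are under $p$ unless marked otherwise. These assumptions imply that $p$ has a continuous, strictly positive version in $W^{1,2}_{\rm loc}$, and that the score $\psi=\nabla\log p$ belongs to $L^2(p)$ \cite[Chapter 1 and Section 3.1]{BKRS}. The solenoidal part of the flow is
\begin{equation}
v=f-\Gamma\psi,\qquad v\in L^2(p),\qquad \nabla\cdot(pv)=0 .
\end{equation}
The quantity $\sigma_i=\E v_i^2/\Gamma_i$ is the share of state $i$ in the entropy production rate.

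For a set of states $\Lambda$, write $\tilde\Lambda$ for its complement and $p_\Lambda$ for its marginal density. Since $\nabla p$ is integrable, we may differentiate $p_\Lambda$ under the integral. Also, $p_\Lambda$ is locally bounded below. Hence $\log p_\Lambda\in W^{1,1}_{\rm loc}$, and $\partial_i\log p_\Lambda=\E[\psi_i\mid x_\Lambda]$ for $i\in\Lambda$. Define the \emph{blanket defect} $e_i(\Lambda)$ of a state $i\in\Lambda$ by
\begin{equation}\label{eq:defect}
\delta_i^\Lambda=\partial_i\log p(x_{\tilde\Lambda}\mid x_\Lambda)=\psi_i-\E[\psi_i\mid x_\Lambda],
\qquad e_i(\Lambda)=\Gamma_i\,\E(\delta_i^\Lambda)^2 .
\end{equation}
This is the Fisher information that the states outside $\Lambda$ carry about $x_i$, given the other states in $\Lambda$, expressed as a rate. It is a mean conditional variance, so it decreases as $\Lambda$ grows. For $u\subseteq\Lambda$, the defects of the states in $u$ vanish exactly when $p(x_{\tilde\Lambda}\mid x_\Lambda)$ does not depend on $x_u$:
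\begin{equation}\label{eq:CI}
\sum_{i\in u}e_i(\Lambda)=0\iff x_u\perp x_{\tilde\Lambda}\mid x_{\Lambda\setminus u}.
\end{equation}
For a Gaussian with covariance $\Sigma$ and surprisal Hessian $\mathbf H=\Sigma^{-1}$,
\begin{equation}\label{eq:gauss}
e_i(\Lambda)/\Gamma_i=\mathbf H_{ii}-(\Sigma_{\Lambda\Lambda}^{-1})_{ii}
=\mathbf H_{i\tilde\Lambda}\mathbf H_{\tilde\Lambda\tilde\Lambda}^{-1}\mathbf H_{\tilde\Lambda i},
\end{equation}
so the defect measures the Hessian entries that a blanket requires to be zero.

We will use two identities. First, $\delta_i^\Lambda$ is orthogonal to every square-integrable function of $x_\Lambda$. Substituting $v_i=f_i-\Gamma_i\psi_i$ gives
\begin{equation}\label{eq:key}
f_i\text{ depends only on }x_\Lambda\quad\Longrightarrow\quad \E[v_i\delta_i^\Lambda]=-e_i(\Lambda).
\end{equation}
Second, let $w\in L^2(p)$ satisfy $\nabla\cdot(pw)=0$, and let $h\in W^{1,1}_{\rm loc}$ have $\nabla h\in L^2(p)$. Then
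\begin{equation}\label{eq:ibp}
\E[w\cdot\nabla h]=0 .
\end{equation}
To see this, let $h_L$ be $h$ clipped to $[-L,L]$. Let $\chi_R=\chi(\cdot/R)$, where $\chi$ is smooth, compactly supported and equal to $1$ near $0$. Because $p$ is locally bounded above and below, $\chi_Rh_L\in W^{1,2}$ and $pw\in L^2_{\rm loc}$. Thus $\chi_Rh_L$ is an admissible test function, and
$\E[\chi_R\,w\cdot\nabla h_L]=-\E[h_L\,w\cdot\nabla\chi_R]=O(L/R)$.
Letting $R\to\infty$ and then $L\to\infty$ proves \eqref{eq:ibp} by dominated convergence. In particular, $h$ may be any linear combination of $\log p$ and log-marginals.

\subsection*{The case of exact blankets}

In this subsection only, we use the Helmholtz decomposition of \cite{HD},
$v=-Q\psi-\nabla\cdot Q$, where $Q(x)$ is antisymmetric and $C^1$. Let $u\subseteq\Lambda$, and suppose that $f_u$ depends only on $x_\Lambda$. The solenoidal coupling between $u$ and the other states enters through
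\begin{equation}
c_i=\sum_{j\notin u}\big(Q_{ij}\psi_j+\partial_jQ_{ij}\big),\qquad i\in u .
\end{equation}
Assume $c_u\in L^2(p)$. Put $w_i=v_i+c_i$ for $i\in u$ and $w_i=0$ otherwise. Then $pw_i=-\sum_{j\in u}\partial_j(pQ_{ij})$ for $i\in u$, so $\nabla\cdot(pw)=0$ by antisymmetry. Apply \eqref{eq:ibp} with $h=\log p-\log p_\Lambda$, and then \eqref{eq:key}:
\[
\sum_{i\in u}e_i(\Lambda)=\sum_{i\in u}\E[c_i\delta_i^\Lambda]
=\sum_{i\in u}\E\big[(c_i-\E[c_i\mid x_\Lambda])\,\delta_i^\Lambda\big].
\]
The Cauchy--Schwarz inequality now gives the bound below. The converse holds because a blanket makes $\psi_u$ a function of $x_\Lambda$, while $c_u=-f_u+(\Gamma_u-Q_{uu})\psi_u-\nabla_u\cdot Q_{uu}$.

\begin{result}
If $u\subseteq\Lambda$, $f_u$ depends only on $x_\Lambda$, and $c_u\in L^2(p)$, then
\begin{equation}
\sum_{i\in u}e_i(\Lambda)\le\sum_{i\in u}\frac{\E\Var(c_i\mid x_\Lambda)}{\Gamma_i}.
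\end{equation}
In particular, $x_u\perp x_{\tilde\Lambda}\mid x_{\Lambda\setminus u}$ if $c_u$ depends only on $x_\Lambda$. The converse holds whenever $Q_{uu}$ depends only on $x_\Lambda$.
\end{result}

Partition $x=(\eta,s,a,\mu)$ into external, sensory, active and internal states. For a linear system, take $u=\eta$ and $\tilde\Lambda=\mu$. Then $\partial_\mu c_\eta=-\sum_{j\in\tilde\eta}Q_{\eta j}\mathbf H_{j\mu}$, and we recover the criterion of \cite{HD}.

In the normal form, $f_\eta$ and $f_s$ do not depend on $\mu$, $f_a$ and $f_\mu$ do not depend on $\eta$, and $Q$ has no entries between $(\eta,s)$ and $(a,\mu)$. So $c_u=0$ for both $u=(\eta,s)$ and $u=(a,\mu)$, and Result 1 gives
\begin{equation}
(\eta,s)\perp\mu\mid a,\qquad (a,\mu)\perp\eta\mid s,\qquad\text{and hence}\qquad \eta\perp\mu\mid(s,a).
\end{equation}
Equivalently, the Hessian blocks $\mathbf H_{\eta\mu}$, $\mathbf H_{s\mu}$ and $\mathbf H_{\eta a}$ vanish identically. This proves the sparse coupling conjecture for the normal form. The density need not be Gaussian, the entries of $Q$ may depend on all states, and the blanket between $\eta$ and $\mu$ is now a conclusion.

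\subsection*{The case of arbitrary solenoidal flow}

Conditions on $Q$ are hard to verify, since finding $Q$ generally requires knowing $p$. We now do without them. Partition the states into any number of cells, and let $\Lambda(i)$ be the cell containing $i$. Call $i$ a \emph{boundary state} if $f_i$ depends on a state outside $\Lambda(i)$, and let $\partial$ be the set of boundary states. The one-step transfer entropy rate into $i$ from outside its cell is
\begin{equation}
T_i=\frac{\E\Var(f_i\mid x_{\Lambda(i)})}{4\Gamma_i}.
\end{equation}

Take $w=v$ and $h=\log p-\sum_{\text{cells }\Lambda}\log p_\Lambda$ in \eqref{eq:ibp}. Writing $\delta_i=\delta_i^{\Lambda(i)}=\partial_ih$, we obtain $\sum_i\E[v_i\delta_i]=0$. The summands are the information flows of the individual states. By \eqref{eq:key}, each $i\notin\partial$ contributes exactly $-e_i(\Lambda(i))$.

For $i\in\partial$, let $F=f_i-\E[f_i\mid x_{\Lambda(i)}]$ and $U=v_i-\E[v_i\mid x_{\Lambda(i)}]$. Then $\Gamma_i\delta_i=F-U$, and so
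\[
\Gamma_i\,\E[v_i\delta_i]=\E[U(F-U)]\le\min\big\{\tfrac14\E F^2,\ (\E U^2\,\E F^2)^{1/2}\big\}.
\]
Since $\E F^2=4\Gamma_iT_i$ and $\E U^2\le\Gamma_i\sigma_i$, we have shown the following.

\begin{result}[Area law]
For every system satisfying \eqref{eq:FP} and every partition of its states,
\begin{equation}\label{eq:area}
\sum_{i\notin\partial}e_i(\Lambda(i))=\sum_{i\in\partial}\E[v_i\delta_i]
\le\sum_{i\in\partial}\min\big\{T_i,\ 2\sqrt{\sigma_iT_i}\big\}.
\end{equation}
\end{result}

For example, take the cells $(s,a,\mu)$ and $\eta$, and suppose that $f_a$ and $f_\mu$ do not depend on $\eta$. The total violation of $(a,\mu)\perp\eta\mid s$ is then bounded by a sum over the sensory states and the directly influenced external states, however many internal states there are. If those boundary states produce no entropy, the blanket is exact, even if the rest of the system is far from equilibrium.

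The bound by $T_i$ can be attained. Take $\Gamma=I$, $f=(-3x_1,\ 4x_1-5x_2)$ and singleton cells. Then $\Sigma_{11}=\Sigma_{22}=1/3$ and $\Sigma_{12}=1/6$, so $\mathbf H_{11}=4$. Hence $e_1(\{1\})=4-3=1$ and $T_2=4\Var(x_1\mid x_2)=1$.

\subsection*{The sparse coupling conjecture in extended systems}

Give each state a position $z_i\in\mathbb Z^d$, allowing several states to share a position. Let $B(i,r)=\{j:|z_j-z_i|_\infty\le r\}$. Call the system \emph{short-range} if each $f_i$ depends only on the states in $B(i,1)$. Any system with fixed positions in $\mathbb R^d$ and a finite interaction range takes this form after binning the positions. Put
\begin{equation}
\tau_i=\frac{\E\Var(f_i\mid x_{B(i,0)})}{4\Gamma_i}\ \le\ \frac{\Var f_i}{4\Gamma_i}.
\end{equation}

Tile $\mathbb Z^d$ by cubes with $r+1$ points per side, shifted uniformly at random, and use the cubes as cells. For every shift, $B(i,0)\subseteq\Lambda(i)\subseteq B(i,r)$. Therefore $T_i\le\tau_i$ and $e_i(B(i,r))\le e_i(\Lambda(i))$. A boundary state must lie on a face of its cube, which has probability at most $2d/(r+1)$. Averaging \eqref{eq:area} over the shift gives
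\[
\Big(1-\frac{2d}{r+1}\Big)\sum_ie_i(B(i,r))\le\frac{2d}{r+1}\sum_i\min\{\tau_i,2\sqrt{\sigma_i\tau_i}\}.
\]

\begin{result}
For every short-range system satisfying \eqref{eq:FP} and every integer $r\ge2d$,
\begin{equation}\label{eq:lattice}
\frac1n\sum_{i}e_i(B(i,r))\le\frac{2d}{r+1-2d}\cdot\frac1n\sum_i\min\big\{\tau_i,\ 2\sqrt{\sigma_i\tau_i}\big\}.
\end{equation}
\end{result}

If the average of the $\tau_i$ is bounded, Markov's inequality shows that all but a fraction $O(r^{-1/2})$ of the states have defect at most $r^{-1/2}$, uniformly in $n$. At equilibrium every $\sigma_i$ is zero, and the blankets are exact.

The bound also covers sets of internal states. Given such a set $\mu$, let $\Lambda=\bigcup_{i\in\mu}B(i,r)$. Call $b=\Lambda\setminus\mu$ its \emph{shell of thickness $r$}, and let $\eta=\tilde\Lambda$. By monotonicity,
\begin{equation}\label{eq:sets}
\sum_{i\in\mu}e_i(\mu\cup b)\le\sum_{i\in\mu}e_i(B(i,r)).
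\end{equation}

\subsection*{Conditional mutual information}

Blanket violations are often measured by the conditional mutual information $I(\mu;\eta\mid b)$ \cite{Knit,Paths}. The usual route from Fisher information to this quantity is a logarithmic Sobolev inequality for the conditional laws, which we do not have. We avoid it for \emph{saturating networks}. These are short-range systems with at most one state per position and
\begin{equation}\label{eq:sat}
dx_i=\big(-x_i+g_i(x)\big)\,dt+\sqrt2\,dW_i,\qquad |g_i|\le K,
\end{equation}
where the $g_i$ are Lipschitz. Neither $K$ nor the Lipschitz constants need be small. Neural rate networks with asymmetric short-range weights are examples. The steady state exists and is unique, because the noise is non-degenerate and $|x|^2$ is a Lyapunov function. Also, $\tau_i\le K^2/4$.

\begin{result}
Let $1/2<\theta<1$. Partition the states of a saturating network into sets $\mu_1,\dots,\mu_L$, each of size at most $k_0$. Let $b_j$ be the shell of thickness $r\ge2d$ around $\mu_j$, and let $\eta_j$ be the remaining states. Then
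\begin{equation}
\frac1L\sum_{j=1}^LI(\mu_j;\eta_j\mid b_j)\le C\,r^{-\theta},
\end{equation}
where $C$ depends only on $\theta$, $d$, $K$ and $k_0$.
\end{result}

By \eqref{eq:lattice}, \eqref{eq:sets}, Jensen's inequality and $n/L\le k_0$, it is enough to prove
\begin{equation}\label{eq:convert}
I(x_u;x_{\tilde\Lambda}\mid x_{\Lambda\setminus u})\le C D^\theta,\qquad D=\sum_{i\in u}e_i(\Lambda),
\end{equation}
for all $u\subseteq\Lambda$ with $|u|\le k_0$. Constants below depend only on $d$, $K$, $k_0$ and the exponents involved. Let $\gamma$ be the standard Gaussian law on $\mathbb R^u$, and set
\[
\nu=\gamma\otimes p_{\tilde u},\qquad \rho=\frac{dp}{d\nu}=\frac{p(x_u\mid x_{\tilde u})}{\gamma(x_u)} .
\]

\emph{Step 1: $\E_\nu\rho^j\le C_j$ for every real $j$.}
For equivalent probability laws and $k\ge1$, let $\Phi_k(P,P')=\sup_{|j|\le k}\E_{P'}(dP/dP')^j$. By Jensen's inequality, $\Phi_k$ does not increase on passing to marginals. (Exponents in $[0,1]$ always contribute at most $1$.) A change of measure and Cauchy--Schwarz give
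\begin{equation}\label{eq:tri}
\Phi_k(P',P)\le\Phi_{k+1}(P,P'),\qquad
\Phi_k(P,P'')^2\le\Phi_{2k}(P,P')\,\Phi_{2k+1}(P',P'').
\end{equation}

Fix $k$, and choose $t_0$ so that $\kappa=e^{-t_0}$ equals $1/(8(4k+2))$. Modify \eqref{eq:sat} by deleting $g_i$ whenever $i\in u$ or $g_i$ depends on $x_u$. At most $3^dk_0$ terms are deleted. Start the modified system from $p$, and let $p'$ be its law at time $t_0$. By Girsanov's theorem, the density of the original path law on $[0,t_0]$ with respect to the modified one has $j$th moment at most $\exp(|j(j-1)|\,3^dk_0K^2t_0/4)$. The original system still has law $p$ at time $t_0$. Hence
\begin{equation}\label{eq:girs}
\Phi_{2k}(p,p')\le C,\qquad \Phi_{4k+3}(\gamma\otimes p'_{\tilde u},\nu)\le C .
\end{equation}

In the modified system, the states in $u$ and in $\tilde u$ evolve independently given the initial state $x$. The final value $y$ of the states in $u$ has law $\mathcal N(\kappa x_u,(1-\kappa^2)I)$. Its density $m$ with respect to $\gamma$ satisfies
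\[
|\log m|=\Big|-\frac{|u|}2\log(1-\kappa^2)+\frac{2\kappa\,x_u\cdot y-\kappa^2(|x_u|^2+|y|^2)}{2(1-\kappa^2)}\Big|
\le k_0+\kappa(|x_u|^2+|y|^2).
\]
Now $m$ is also the density of the joint law of the initial and final states, relative to the law in which $y$ is replaced by an independent draw from $\gamma$. Marginalising out the initial state gives
\begin{equation}\label{eq:mehler}
\Phi_{4k+2}(p',\gamma\otimes p'_{\tilde u})\le C\,\E_{p_u\otimes\gamma}\,e^{(|x_u|^2+|y|^2)/8}\le C .
\end{equation}
For the last inequality, variation of constants in \eqref{eq:sat} shows that $|x_i|\le|Z_i|+K$ at steady state, with $Z_i$ independent standard normals. Combining \eqref{eq:girs} and \eqref{eq:mehler} by two uses of \eqref{eq:tri} gives $\Phi_k(p,\nu)\le C$, as claimed.

\emph{Step 2: interpolation.}
Let $\bar\rho=\E_\nu[\rho\mid x_\Lambda]=p(x_u\mid x_{\Lambda\setminus u})/\gamma(x_u)$. By Jensen's inequality, all its moments are bounded too. Put $h=\log(\rho/\bar\rho)$. Then $\partial_ih=\delta_i^\Lambda$ for $i\in u$, so $D=\E_\nu[\rho|\nabla_uh|^2]$. The left side of \eqref{eq:convert} equals $\E_\nu[\rho h]$. Since $\E_\nu[\bar\rho h]\le0$, it is at most
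\[
I^*=\E_\nu[(\rho-\bar\rho)h],
\]
which is finite by Step 1.

Fix $1<q<2$ with conjugate exponent $q'$, and take norms with respect to $\nu$. Let $\bar h=\int h\,d\gamma(x_u)$. Since $\int(\rho-\bar\rho)\,d\gamma(x_u)=0$,
\begin{equation}\label{eq:holder}
I^*=\E_\nu[(\rho-\bar\rho)(h-\bar h)]\le\|\rho-\bar\rho\|_{q'}\,\|h-\bar h\|_q .
\end{equation}
Pisier's Gaussian inequality \cite[Theorem 2.2]{Pisier} gives $\|\varphi-\int\varphi\,d\gamma\|_{L^q(\gamma)}\le\frac\pi2\|\nabla\varphi\|_{L^q(\gamma)}$ for $\varphi\in W^{1,q}(\gamma)$ and $1\le q\le2$. Applying it for each fixed $x_{\tilde u}$, and then using H\"older's inequality,
\[
\|h-\bar h\|_q\le\tfrac\pi2\|\nabla_uh\|_q\le\tfrac\pi2\sqrt D\,\big(\E_\nu\rho^{-q/(2-q)}\big)^{(2-q)/(2q)}\le C\sqrt D .
\]
For the other factor, use the pointwise inequality $(\rho-\bar\rho)^2\le(\rho+\bar\rho)(\rho-\bar\rho)h$. For $0<t<1$ it gives
$|\rho-\bar\rho|^{q'}\le[(\rho-\bar\rho)h]^t(\rho+\bar\rho)^{q'-t}$.
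H\"older's inequality and Step 1 then yield $\|\rho-\bar\rho\|_{q'}\le C(I^*)^{t/q'}$. So \eqref{eq:holder} becomes $(I^*)^{1-t/q'}\le C\sqrt D$. The ratio $t/q'$ can take any value in $(0,1/2)$. Choosing $t/q'=1-1/(2\theta)$ proves \eqref{eq:convert}, and with it Result 4.

\subsection*{The case of an amplifying chain}

The factors $\tau_i$ in Result 3 cannot be replaced by a bound on the Jacobian, even for stable linear systems. Take $\Gamma=I$, $z_i=i$ and
\[
f_1=-x_1,\qquad f_i=-x_i+2x_{i-1}\quad(2\le i\le n).
\]
We claim that, for every fixed $r$,
\begin{equation}\label{eq:amp}
\frac1n\sum_ie_i(B(i,r))\longrightarrow1\qquad(n\to\infty).
\end{equation}

Write $f=-Ax$. All eigenvalues of $A$ equal $1$, and $\|A\|\le3$. The Lyapunov equation $A\Sigma+\Sigma A^\top=2I$ gives $\operatorname{tr}\mathbf H=\operatorname{tr}A=n$ and $2\mathbf H^2=\mathbf HA+A^\top\mathbf H$. Testing the latter on a top eigenvector gives $\|\mathbf H\|\le3$.

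The transfer function from the first noise source to $x_j$ is $\zeta^j/\sqrt2$, where $\zeta=2/(1+\mathrm i\omega)$. Note that $|\zeta|^2\ge2$ for $|\omega|\le1$. For $r<i\le n-r$ and $y\in\mathbb R^{2r+1}$, Parseval's identity gives
\[
\Var\Big(\sum_{j=0}^{2r}y_jx_{i-r+j}\Big)\ge\frac{2^{i-r}}{4\pi}\int_{-1}^1\Big|\sum_{j=0}^{2r}y_j\zeta^j\Big|^2d\omega\ge \frac{2^{i-r}}{C_r}|y|^2 .
\]
Here $C_r$ is finite because a nonzero polynomial cannot vanish on an arc. Thus $(\Sigma_{\Lambda\Lambda}^{-1})_{ii}\le C_r2^{r-i}$ for $\Lambda=B(i,r)$. By \eqref{eq:gauss}, $n-6r-C_r\le\sum_ie_i(B(i,r))\le n$, which proves \eqref{eq:amp}. High dimension, stability and bounded nearest-neighbour coupling therefore do not guarantee even approximate blankets.

\subsection*{The optimal rate}

Finally, we show that the order $1/r$ in Result 3 is correct up to a logarithm.

\begin{result}
There is $c>0$ such that, for every sufficiently large $r$, some short-range system on $\mathbb Z$ satisfies \eqref{eq:FP} and
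\[
\sum_ie_i(B(i,r))\ge\frac{c}{r\log r}\sum_i\tau_i>0 .
\]
\end{result}

The example sends a square wave from an oscillator, along a line of fast relays, to a slow readout. The readout depends on the phase of the oscillator, while the relays reveal little more than the current sign of the wave.

Let $\lambda=r^2$ and $M^2=C_0\log r$. Let $R$ generate unit-speed rotation of the plane, and set $\sgn0=1$. Place $\xi\in\mathbb R^2$ at position $0$, $x_k$ at position $k$ for $1\le k\le r$, and $y$ at position $r+1$. With $x_0=\xi_1$, the system is
\begin{align*}
d\xi&=(R-\varepsilon I)\xi\,dt+\sqrt{2\varepsilon}\,dW_\xi,\\
dx_k&=\lambda(M\sgn x_{k-1}-x_k)\,dt+\sqrt{2\lambda}\,dW_k,\\
dy&=(\sgn x_r-y)\,dt+\sqrt2\,dW_y .
\end{align*}
Solving the equations in order gives a stationary solution, whose law satisfies \eqref{eq:FP}. In it, $\xi(0)$ is standard normal and
\begin{align*}
x_k&=Mm_k+Z_k,& m_k(t)&=\lambda\int_0^\infty e^{-\lambda t'}\sgn x_{k-1}(t-t')\,dt',\\
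y(0)&=S+Z,& S&=\int_0^\infty e^{-t}\sgn x_r(-t)\,dt .
\end{align*}
The $Z_k$ are stationary Ornstein--Uhlenbeck processes with rate $\lambda$ and variance $1$, and $Z$ is standard normal. They are independent of one another and of $\xi$.

Let $\phi(t)=\sgn(e^{tR}\xi(0))_1$. This square wave is a function of the state at time $0$. Its phase is uniform, and its flips are $\pi$ apart. Let $G$ be the event that, for $|t|\le r$, all $|Z_k(t)|<M/10$, and $\sgn x_0(t)=\phi(t)$ whenever $t$ is at least $1/(4\lambda)$ from every flip.

The supremum of $|Z_k|$ over an interval of length $1/\lambda$ has a Gaussian tail that does not depend on $\lambda$. By a union bound, the first requirement fails with probability at most $1/(2\lambda)$ if the absolute constant $C_0$ is large. As $\varepsilon\to0$, $\sup_{|t|\le r}|\xi(t)-e^{tR}\xi(0)|\to0$ in probability. We can therefore choose $\varepsilon=\varepsilon(r)>0$ so that $\mathbb P(G)\ge1-1/\lambda$.

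\emph{Step 1: flips stay sharp.}
Work on $G$, and fix a flip at $t_*$ with $|t_*|\le r-2$. By symmetry, suppose it goes from $-1$ to $+1$. We claim there are times $t_0=t_*-1/(4\lambda)$ and $t_k\in[t_{k-1},t_{k-1}+2/\lambda]$ such that
\begin{equation}\label{eq:edge}
\sgn x_k=-1\ \text{ on }[t_*-2+k/\lambda,\ t_k],\qquad
\sgn x_k=+1\ \text{ on }[t_k+1/(2\lambda),\ t_*+2].
\end{equation}
This holds for $k=0$. Assume it for $k-1$. We have $\dot m_k=\lambda(\sgn x_{k-1}-m_k)$ and $|m_k|\le1$, and $\sgn x_k=\sgn m_k$ whenever $|m_k|\ge1/10$.

On $[t_*-2+k/\lambda,\,t_{k-1}]$ we have $m_k\le-1+2/e<-1/10$, and $m_k(t_{k-1})\le-0.98$ for large $r$. During the next $1/(2\lambda)$ units of time, $m_k\le1-1.98e^{-1/2}<-1/10$ whatever the input. After that, $1-m_k$ decays exactly at rate $\lambda$. Let $t_k$ be the time at which $m_k$ reaches $-1/10$. Then $\lambda(t_k-t_{k-1})\le\frac12+\log(2/1.1)<2$. A further time $\log(11/9)/\lambda<1/(2\lambda)$ brings $m_k$ to $1/10$. This proves \eqref{eq:edge}.

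\emph{Step 2: the $\tau_i$ are small.}
By \eqref{eq:edge}, on $G$ the signs of $x_{k-1}$ and $x_k$ differ for a total time of at most $3/\lambda$ within $[0,1]$. By stationarity, $\mathbb P(\sgn x_{k-1}\ne\sgn x_k)\le4/\lambda$. Hence
\[
\tau_k\le\frac{\lambda^2M^2\,\E(\sgn x_{k-1}-\sgn x_k)^2}{4\lambda}\le4M^2 .
\]
The oscillator states have $\tau=0$, and $\tau_y\le1/4$. So $\sum_i\tau_i=O(r\log r)$.

\emph{Step 3: the readout has a large defect.}
Let $\Lambda=B(y,r)=\{x_1,\dots,x_r,y\}$, and let $x$ denote the full state at time $0$. By \eqref{eq:edge}, on $G$ every $\sgn x_k(t)$ equals $\phi(t)$ when $|t|\le r-4$ and $t$ is more than $3/r$ from every flip. So $S^*=\int_0^\infty e^{-t}\phi(-t)\,dt$ satisfies $\|S-S^*\|_2\to0$ as $r\to\infty$. Differentiating the Gaussian convolution in $y=S+Z$ gives $\psi_y=\E[S\mid x]-y$. Since $S^*$ is a function of $x$,
\begin{equation}\label{eq:mmse}
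\sqrt{e_y(\Lambda)}=\big\|\E[S\mid x]-\E[S\mid x_\Lambda]\big\|_2=\big\|S^*-\E[S^*\mid x_\Lambda]\big\|_2+o(1).
\end{equation}

Next, the law of $(S^*,x_\Lambda)$ is within $o(1)$ in total variation of the law of
\begin{equation}\label{eq:ideal}
\big(S^*,\ (M\phi(0)+Z_k(0))_{1\le k\le r},\ S^*+Z\big).
\end{equation}
Indeed, replacing $S+Z$ by $S^*+Z$ costs at most $\E|S-S^*|$, because $Z$ is an independent standard normal. With probability $1-o(1)$, $G$ holds and no flip lies within $4/r$ of $0$. On that event all relay inputs equal $\phi(0)$ on $[-1/r,0]$, so
\[
x_k(0)=M\phi(0)+Z_k(0)+Me^{-r}\big(m_k(-1/r)-\phi(0)\big).
\]
Replace $x_k(0)$ by the right-hand side on all outcomes. Condition on the path of $\xi$ and on the relay noises up to time $-1/r$. The last term is then a constant of size at most $2Me^{-r}$, while the $Z_k(0)$ are independent Gaussians of variance $1-e^{-2r}$. Dropping that term costs $O(\sqrt r\,Me^{-r})$ in total variation, which gives \eqref{eq:ideal}.

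Since $|S^*|\le1$, the least mean squared error in estimating $S^*$ changes by at most four times the total variation distance. So \eqref{eq:mmse} and \eqref{eq:ideal} give
\[
\liminf_{r\to\infty}e_y(\Lambda)\ge\E\Var\big(S^*\mid\phi(0),\,S^*+Z\big).
\]
The right side does not depend on $r$. Explicitly, $S^*=\phi(0)\,[1-2e^{-\Delta}/(1+e^{-\pi})]$, where the time $\Delta$ since the last flip is uniform on $(0,\pi)$ and independent of $\phi(0)$. Thus $S^*$ is not constant given $\phi(0)$, and observing it through Gaussian noise leaves a positive variance. So $e_y(\Lambda)$ is bounded below, and Result 3 forces $\sum_i\tau_i>0$. Together with Step 2, this proves Result 5.

\section{Concluding remarks}

The suggestion in \cite{HD} that short-range interactions give rise to Markov blankets is correct in an approximate, averaged sense. Exact blankets follow from the normal form with no Gaussian or locality assumption. For any other solenoidal flow, the defects of the interior states add up to the information flow at the boundary. On a lattice, boundaries are small compared with volumes, so the average defect of a shell of thickness $r$ is $O(1/r)$ whenever the $\tau_i$ are bounded on average.

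The qualifications in this statement are needed. Sparsity does not give exact blankets \cite{Boege}. The amplifying chain shows that a bounded Jacobian cannot replace control of the $\tau_i$. In the relay example every $\tau_i$ is $O(\log r)$, yet one state keeps a defect of order one, so no power-law bound in terms of $\max_i\tau_i$ can hold state by state.

Three questions remain open here: whether the logarithmic gap between Results 3 and 5 can be closed, whether the exponent in Result 4 is optimal for fixed $K$, and whether approximate blankets exist on expander graphs. On such graphs Result 2 still holds, but boundaries are comparable to volumes.

\end{document}
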